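\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\LL}{\mathcal L}
\newcommand{\CM}{\mathsf C_M}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Abreu equations with right-hand side in divergence form]{Abreu and linearized Monge--Amp\`ere equations with right-hand side in divergence form in all dimensions}
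\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension, we solve the second boundary value problem for Abreu's equation when the right-hand side is the divergence of an arbitrary bounded vector field. For the same right-hand sides, we prove Harnack and H\"older estimates for the linearized Monge--Amp\`ere equation, assuming only two-sided bounds on the Hessian determinant.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

This paper concerns the following fourth order problem for a uniformly convex function $u$, in which the vector field $\F$ is only bounded and measurable:
\begin{equation}\label{Abreu}
\left\{
\begin{alignedat}{2}
U^{ij}w_{ij}&=\div \F\quad&&\text{in }\Omega,\\
w&=(\det D^2u)^{-1}\quad&&\text{in }\Omega,\\
u&=\varphi&&\text{on }\p\Omega,\\
w&=\psi&&\text{on }\p\Omega.
\end{alignedat}
\right.
\end{equation}
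Repeated indices are summed, and $U=(U^{ij})=(\det D^2u)(D^2u)^{-1}$. Unless we say otherwise, $\Omega\subset\R^n$, $n\ge2$, is a bounded, smooth, uniformly convex domain, and $\varphi,\psi\in C^\infty(\Ob)$ with $\psi>0$. The rows of $U$ are divergence free, so the first equation can be read as $\div(UDw)=\div\F$. By a \emph{solution} we mean a function $u$ which lies in $W^{3,q}(\Omega)$ for all $q<\infty$, has $D^2u>0$ on $\Ob$, and satisfies \eqref{Abreu} in this weak sense.

\vglue 0.2cm
Up to sign, the operator in \eqref{Abreu} is Abreu's expression \cite{Ab} for the scalar curvature of a toric K\"ahler metric. Right-hand sides in divergence form appear when the convexity constraint in a variational problem, such as the Rochet--Chon\'e model \cite{RC}, is replaced by the penalty $-\int\log\det D^2u$; see \cite{CR,Le18}. The field $\F$ then depends on $Du$, and one speaks of a singular Abreu equation. The model right-hand sides are $\pm\Delta_pu=\pm\div(|Du|^{p-2}Du)$. For a Lipschitz convex function these are a priori only measures, although the field itself is bounded.

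\vglue 0.2cm
For right-hand sides in $L^q$ with $q>n$, the second boundary value problem was solved by Le \cite{Le16}, after work of Trudinger--Wang \cite{TW} and Chau--Weinkove \cite{CW}. As explained in \cite{LeHD}, two things are needed to go further:
\begin{enumerate}
\item[(i)] a priori bounds $0<\lambda\le\det D^2u\le\Lambda$;
\item[(ii)] a H\"older estimate for the linearized Monge--Amp\`ere equation satisfied by $w$, with constants that use only these bounds.
\end{enumerate}
For a bounded field $\F$, Loeper \cite{Lo} proved an interior estimate of type (ii) when $\Lambda/\lambda$ is close to $1$. Le \cite{LeSG,Le19} removed this restriction for $n=2$, using the $W^{2,1+\e}$ regularity of \cite{DFS,Sch}. Wang \cite{Wa} treated higher dimensions under an extra integrability condition involving the Hessian. To our knowledge, (ii) has remained open for general bounded fields when $n\ge3$, and (i) has been known only when $\div\F$ has additional integrability, a sign, or a special structure.

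For this reason, the higher dimensional results of \cite{LeHD} for $\pm\Delta_pu$ require smallness or radial symmetry. Kim--Le--Wang--Zhou \cite{KLWZ}, following Le--Zhou \cite{LZ}, later solved the problem for $-\Delta_pu$ and related right-hand sides in all dimensions. They avoid (ii) by a change of unknown that turns the singular term into a drift. Le \cite{LeTw} handled the Rochet--Chon\'e model with quadratic cost by a twisted Harnack inequality. Both methods rely on the particular form of $\F$.

\vglue 0.2cm
We establish both (i) and (ii) for every bounded field. Our main theorem is the following.

\begin{thm}\label{thm_main}
Let $n\ge2$ and $\F\in L^\infty(\Omega;\R^n)$ with $\|\F\|_{L^\infty}\le K$. Then \eqref{Abreu} has exactly one solution. It satisfies
\begin{equation}\label{main_est}
C^{-1}I_n\le D^2u\le CI_n\quad\text{in }\Ob,\qquad \|u\|_{W^{3,q}(\Omega)}\le C_q\quad\text{for all }q<\infty,
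\end{equation}
where $C$ depends only on $n,\Omega,\varphi,\psi,K$, and $C_q$ depends also on $q$.
\end{thm}

\begin{rem}
There is no condition on the sign or the size of $\div\F$, which need not even be a measure. Every signed measure $\mu$ with $|\mu|(B_r)\le Cr^{n-1}$ for all balls $B_r$ is admissible, by \eqref{Mazya} below with $s=1$ and the Hahn--Banach theorem. Examples are arbitrary multiples of $|x|^{-1}$ and of the surface measure of a compact Lipschitz hypersurface.
\end{rem}

\begin{rem}
In \eqref{main_est}, the $L^\infty$ norm of $\F$ cannot be replaced by its $L^r$ norm for any $r<\infty$. To see this, take $1<a<2$ with $r(a-1)<n$, and let $u_\e=(\e^2+|x|^2)^{a/2}$ in $B_1$. This function solves \eqref{Abreu} with $\F_\e=(D^2u_\e)^{-1}D\log w_\e$, and $|\F_\e|\le C|x|^{1-a}\in L^r(B_1)$. The boundary data are constants with positive limits as $\e\to0$. However, $\det D^2u_\e(0)=a^n\e^{n(a-2)}\to\infty$.
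\end{rem}

Next we allow the field to depend on the solution.

\begin{thm}\label{thm_sing}
Let $n\ge2$, $\kappa\ge0$, $1<p<n$ and $0\le\sigma<(n-1)/2$. Let $\Psi\in C^1(\R^n)$ be convex. Let $\G(x,z,\xi)$ be a vector field, measurable in $x$ and continuous in $(z,\xi)$, with $|\G(x,z,\xi)|\le K(1+|\xi|)^\sigma$. Then \eqref{Abreu} with
\begin{equation}\label{structure}
\F=\G(x,u,Du)-D\Psi(Du)+\kappa|Du|^{p-2}Du
\end{equation}
has a solution.
\end{thm}

\begin{rem}
No growth condition is imposed on $\Psi$, and no monotonicity on $\G$. For the right-hand side $+\Delta_pu$ with $1<p<n$, Theorem \ref{thm_sing} extends the existence part of \cite[Theorem 1.3(ii)]{LeHD} from constant data on a ball to general data and domains. The endpoint $p=n$ cannot be included in general: it is shown in \cite{LeHD} that for $n=p=2$ there is no smooth solution on the unit disc when $\psi$ is a constant not exceeding $1/2$.
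\end{rem}

We now state the linear estimate (ii). For a convex function $\phi$ on $\Omega$, its sections are the sets
\[
S(y,h)=\{x\in\Omega:\phi(x)<\phi(y)+D\phi(y)\cdot(x-y)+h\}.
\]

\begin{thm}\label{thm_lin}
Let $\phi$ be a smooth convex function on a bounded convex domain $\Omega\subset\R^n$, $n\ge2$, with $0<\lambda\le\det D^2\phi\le\Lambda$. Let $\Phi$ be the cofactor matrix of $D^2\phi$, and let $v\in H^1_{\rm loc}(\Omega)$ be a weak solution of
\[
\div(\Phi Dv)=\div\F\quad\text{in }\Omega,\qquad \F\in L^\infty(\Omega;\R^n).
\]
\begin{enumerate}
\item[(i)] Suppose that $S(x_0,4h_0)\Subset\Omega$ and $B_1\subset S(x_0,4h_0)\subset B_n$. There are $C,\gamma>0$, depending only on $n,\lambda,\Lambda$, such that
\[
\|v\|_{C^\gamma(S(x_0,h_0))}\le C\big(\|v\|_{L^\infty(S(x_0,3h_0))}+\|\F\|_{L^\infty}\big).
\]
Moreover, if $h\le h_0$ and $v\ge0$ in $S(x_0,2h)$, then
\[
\sup_{S(x_0,h)}v\le C\Big(\inf_{S(x_0,h)}v+h^\gamma\|\F\|_{L^\infty}\Big).
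\]
\item[(ii)] Suppose that $\Omega$ is smooth and uniformly convex, $\phi\in C^\infty(\Ob)$, $v\in H^1(\Omega)\cap C(\Ob)$ and $0<\alpha_0\le1$. Then
\[
\|v\|_{C^\gamma(\Ob)}\le C\big(\|v\|_{C^{0,\alpha_0}(\p\Omega)}+\|\F\|_{L^\infty}\big),
\]
where $C,\gamma>0$ depend only on $n,\lambda,\Lambda,\alpha_0,\Omega$ and the $C^3$ norm of $\phi|_{\p\Omega}$.
\end{enumerate}
\end{thm}

\begin{rem}
The estimates of \cite{Lo,LeSG} were motivated by the semigeostrophic equations and by time-dependent polar factorization. Let $\phi_t$ be a smooth family of convex functions on $\R^n$ with $\phi_t-|x|^2/2$ being $\mathbb Z^n$-periodic. Assume that $\varrho_t=\det D^2\phi_t\in[\lambda,\Lambda]$ and $\p_t\varrho_t+\div(\varrho_t\mathbf V_t)=0$. Then $v=\p_t\phi_t$ is periodic and solves the equation of Theorem \ref{thm_lin} with $\F=-\varrho_t\mathbf V_t$. Sections of large height are comparable to balls and contain a period cell. Applying (i) to $v-\min v$ therefore gives $[\p_t\phi_t]_{C^\gamma}\le C(n,\lambda,\Lambda)\|\mathbf V_t\|_{L^\infty}$ in every dimension, with no restriction on $\Lambda/\lambda$.
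\end{rem}

The theorems rest on three propositions. The first is a maximum principle. It replaces the higher integrability of $D^2\phi$, which is what limited earlier arguments to the plane, by the H\"older continuity of $D\phi$.

\begin{prop}\label{prop_max}
Let $\mathcal D\subset\R^n$ be a bounded convex domain. Let $\phi\in C^2(\overline{\mathcal D})$ satisfy $\Delta\phi>0$ and $[D\phi]_{C^\alpha(\overline{\mathcal D})}\le H$, where $0<\alpha<1$. Let $A$ be a bounded measurable symmetric matrix field with $A\ge(\Delta\phi)^{-1}I_n$. Suppose that $v\in H^1(\mathcal D)$, $v^+\in H^1_0(\mathcal D)$ and $\div(ADv)\ge\div\F$. Then, with $\theta=\alpha/(n-1+\alpha)$ and constants depending only on $n$ and $\alpha$,
\[
\sup_{\mathcal D}v\le C\|\F\|_{L^\infty}H^{1-\theta}\Big(\int_{\{v>0\}}\Delta\phi\,dx\Big)^{\theta}\le C'\|\F\|_{L^\infty}H(\diam\mathcal D)^\alpha .
\]
\end{prop}

The second is a gradient bound, obtained before any pointwise bound on the determinant.

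\begin{prop}\label{prop_grad}
Under the hypotheses of Theorem \ref{thm_sing}, let $0\le t\le1$, and let $u$ be a solution of \eqref{Abreu} with the field \eqref{structure} multiplied by $t$. Then $\|u\|_{C^1(\Ob)}\le C$, where $C$ depends only on $n,\Omega,\varphi,\psi,K,\sigma,\Psi,\kappa,p$.
\end{prop}

The third is a H\"older estimate for the gradient. In contrast with Caffarelli's estimate \cite{Ca}, its exponent is independent of the bounds on the determinant.

\begin{prop}\label{prop_hol}
Let $u\in C^\infty(\Ob)$ solve \eqref{Abreu} with a smooth field satisfying $\|\F\|_{L^\infty}\le K$. Set $M=\|\log w\|_{L^\infty(\Omega)}$. Then
\[
[Du]_{C^\alpha(\Ob)}\le Ce^{CM},
\]
where $\alpha\in(0,1)$ depends only on $n$, and $C$ depends only on $n,\Omega,\varphi,\psi,K$.
\end{prop}

We will see that the integral of $\Delta u$ over $\{|\log w|>M/2\}$ decays faster than any power of $e^{-M}$. Together with Propositions \ref{prop_max} and \ref{prop_hol}, this forces $M$ to be bounded.

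Several of the devices we use are borrowed. Proposition \ref{prop_max} combines the De Giorgi--Stampacchia iteration with Maz'ya's trace inequality. The boundary integral estimate in Proposition \ref{prop_grad} follows \cite{CW,Le16}. The idea of adding a function of $Du$ to $\log w$ comes from \cite{LZ,KLWZ}. In Proposition \ref{prop_hol}, the boundary barrier is adapted from Savin \cite{S}. The interior argument applies the integral method of Chen--Cheng \cite{CC} to the Legendre transform of $u$, with a cutoff of Pogorelov type in the original variables.

Section \ref{sec_proofs} contains the proofs of all these statements.

\section{Proofs of the main results}\label{sec_proofs}

In each proof, a constant is called \emph{universal} if it depends only on the quantities listed in the statement being proved. The letters $c,C$ denote positive universal constants, not always the same ones. We write $\nu$ for the outer unit normal and $d(x)=\dist(x,\p\Omega)$.

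\begin{proof}[Proof of Proposition \ref{prop_max}]
Let $d\mu=\Delta\phi\,\mathbf 1_{\mathcal D}\,dx$, $K=\|\F\|_{L^\infty}$ and $s=1+\alpha/(n-1)$, so that $\theta=1-1/s$. Let $B_r$ be a ball containing a point $x_0\in\mathcal D$. The convex set $B_r\cap\mathcal D$ has perimeter at most $Cr^{n-1}$, so
\begin{equation}\label{Morrey}
\mu(B_r)=\int_{\p(B_r\cap\mathcal D)}(D\phi-D\phi(x_0))\cdot\nu\le CHr^{(n-1)s}.
\end{equation}
Maz'ya's theorem \cite[Section 1.4.2]{Ma} states that a measure which satisfies \eqref{Morrey} on all balls, for some $s\ge1$, obeys
\begin{equation}\label{Mazya}
\|\chi\|_{L^s(\mu)}\le CH^{1/s}\int|D\chi|\,dx\qquad\text{for all }\chi\in C_c^\infty(\R^n).
\end{equation}
By approximation, this holds for $\chi\in H^1_0(\mathcal D)$.

For $k\ge0$, set $\chi=(v-k)^+$ and $m(k)=\mu(\{v>k\})$. We have $|D\chi|^2\le\Delta\phi\;AD\chi\cdot D\chi$. Using the Cauchy--Schwarz inequality and then testing the equation with $\chi$, we get
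\[
\Big(\int|D\chi|\Big)^2\le m(k)\int AD\chi\cdot D\chi\le Km(k)\int|D\chi|.
\]
Thus $\int|D\chi|\le Km(k)$, and \eqref{Mazya} gives
\[
m(l)\le CHK^s(l-k)^{-s}m(k)^s\qquad\text{for }l>k\ge0.
\]
Since $s>1$, Stampacchia's lemma shows that $m(l)=0$ once $l^s\ge CHK^sm(0)^{s-1}$. This is the first inequality. The second follows from \eqref{Morrey} with $r=\diam\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lin}]
Put $K=\|\F\|_{L^\infty}$. The equation is locally uniformly elliptic, so $v$ is continuous in $\Omega$. Since $\lambda^{-1}\Phi\ge(D^2\phi)^{-1}\ge(\Delta\phi)^{-1}I_n$, we can use Proposition \ref{prop_max} with $A=\lambda^{-1}\Phi$. Hence, on any convex subdomain $\mathcal D$ with $\phi\in C^2(\overline{\mathcal D})$ and $[D\phi]_{C^\alpha(\overline{\mathcal D})}\le C$, we can write
\begin{equation}\label{split}
v=v_1+v_2,\qquad \Phi^{ij}(v_1)_{ij}=0,\qquad v_2\in H^1_0(\mathcal D),\qquad |v_2|\le CK(\diam\mathcal D)^\alpha.
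\end{equation}

Let $S(y,\bar h)\Subset\Omega$ be a section on which both the diameter and $[D\phi]_{C^\alpha}$ are universally bounded. Caffarelli's strict convexity estimate gives $\diam S(y,h)\le C(h/\bar h)^{\e}$ for $h\le\bar h$, with $\e=\e(n,\lambda,\Lambda)>0$; see \cite{Ca} and \cite[Chapter 4]{Fi}. Let $2h\le\bar h$ and use \eqref{split} on $S(y,2h)$. If $v\ge0$ there, then $v_1\ge0$ by the maximum principle. The Caffarelli--Guti\'errez inequality \cite{CG} says that $\sup_{S(y,h)}v_1\le C(n,\lambda,\Lambda)\inf_{S(y,h)}v_1$. Therefore
\begin{equation}\label{Harnack}
\sup_{S(y,h)}v\le C\Big(\inf_{S(y,h)}v+K(h/\bar h)^{\e\alpha}\Big).
\end{equation}
For general $v$, apply this to $\sup_{S(y,2h)}v-v$ and to $v-\inf_{S(y,2h)}v$, and iterate. We obtain a universal $\gamma>0$ such that
\begin{equation}\label{osc}
\osc_{S(y,h)}v\le C(h/\bar h)^\gamma\big(\|v\|_{L^\infty(S(y,\bar h))}+K\big)\qquad\text{for }h\le\bar h.
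\end{equation}

(i) Here $c\le h_0\le C$, and $[D\phi]_{C^\alpha(S(x_0,3h_0))}\le C$ for a universal $\alpha$. There is also a universal $\bar h>0$ with $S(y,\bar h)\subset S(x_0,3h_0)$ for all $y\in S(x_0,h_0)$. For these facts, see again \cite{Ca,Fi}. The Harnack inequality is \eqref{Harnack} for the section $S(x_0,3h_0)$. The H\"older estimate follows from \eqref{osc}, because $x\in S(y,C|x-y|)$ for distinct $x,y\in S(x_0,h_0)$.

(ii) We use two known facts: $[D\phi]_{C^\alpha(\Ob)}\le C$ for a universal $\alpha$ \cite{SZ}, and $S(y,c\,d(y)^2)\Subset\Omega$ for all $y\in\Omega$. The second is a consequence of the boundary localization theorem; see \cite{S,S3,LS}. Normalize so that $\|v\|_{C^{0,\alpha_0}(\p\Omega)}+K\le1$. Proposition \ref{prop_max} gives $|v|\le C$, and then \eqref{osc} gives
\begin{equation}\label{int_hol}
|v(x)-v(y)|\le C\big(|x-y|/d(y)^2\big)^\gamma\qquad\text{for }x,y\in\Omega.
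\end{equation}
Take a boundary point as the origin, with $e_n$ the inner normal. By uniform convexity, $x_n\ge c|x|^2$ in $\Ob$. Use \eqref{split} on $\mathcal D=\Omega\cap B_r$. On $\p\mathcal D$ we have $|v_1-v(0)|\le r^{\alpha_0}+Cx_n/r^2$. Affine functions solve the homogeneous equation, so this bound holds in $\mathcal D$ as well. Thus
\[
|v(x)-v(0)|\le C\big(r^{\alpha_0}+r^\alpha+|x|/r^2\big)\qquad\text{in }\Omega\cap B_r.
\]
The choice $r=|x|^{1/3}$ gives a H\"older estimate at every boundary point. To finish, use \eqref{int_hol} when $d(y)\ge|x-y|^{1/4}$, and otherwise use the boundary estimate at the boundary point nearest to $y$.
\end{proof}

We now turn to \eqref{Abreu}. Fix a smooth uniformly convex defining function $\rho$ of $\Omega$, with $\rho<0$ in $\Omega$. After adding a multiple of $\rho$, we may assume that $\varphi$ is convex. For a solution $u$, we write
\[
f=\log w,\qquad A=(u^{ij})=(D^2u)^{-1},\qquad \LL\chi=\div(AD\chi).
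\]
Since $UDw=ADf$, and by the chain rule,
\begin{equation}\label{Lf}
\LL f=\div\F,\qquad \LL[\Theta(Du)]=\div[(D\Theta)(Du)]\quad\text{for }\Theta\in C^1(\R^n).
\end{equation}
In particular, $\LL(|Du|^2/2)=\Delta u$. If $\chi\in C^2(\Ob)$ vanishes on $\p\Omega$, an integration by parts in the weak formulation gives
\begin{equation}\label{Green}
\int_{\p\Omega}\psi\,U^{\nu\nu}\chi_\nu-\int_\Omega u^{ij}\chi_{ij}=\int_\Omega\F\cdot D\chi .
\end{equation}
Here $U^{\nu\nu}=U\nu\cdot\nu$ is the determinant of the restriction of $D^2u$ to the tangent space of $\p\Omega$. The restriction of $D^2\chi$ to that space is $\chi_\nu\,\mathrm{II}$, where $\mathrm{II}>0$ is the second fundamental form.

\begin{lem}\label{lem_exp}
Let $u$ be a solution of \eqref{Abreu}, let $b>0$, and let $\mathbf H$ be a vector field with $|\mathbf H|\le b$. Suppose that $g\in H^1(\Omega)\cap C(\Ob)$ satisfies $g\le0$ on $\p\Omega$ and $\LL g\ge\div\mathbf H+b^2\Delta u$ weakly. Then
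\[
\int_\Omega e^g\Delta u\le\frac43\int_\Omega\Delta u.
\]
\end{lem}

\begin{proof}
Since $D^2u\le(\Delta u)I_n$, we have $\mathbf H\cdot Dg\le ADg\cdot Dg+\frac14b^2\Delta u$. Testing with $(e^g-1)^+$ gives
\[
b^2\int_{\{g>0\}}(e^g-1)\Delta u\le\int_{\{g>0\}}e^g(\mathbf H\cdot Dg-ADg\cdot Dg)\le\frac{b^2}4\int_{\{g>0\}}e^g\Delta u.
\]
The claim follows, because $e^g\le1$ on the rest of $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_grad}]
\emph{Step 1: integral bounds.} Take $\chi=u-\varphi$ in \eqref{Green}, so that $u^{ij}\chi_{ij}\le n$. On the tangent space of $\p\Omega$ we have $D^2u=D^2\varphi+\chi_\nu\mathrm{II}>0$. Hence $\chi_\nu\ge-C$, and $U^{\nu\nu}\chi_\nu\ge c|Du|^n-C$ on $\p\Omega$. The convexity of $\Psi$ gives
\[
-D\Psi(Du)\cdot D\chi\le\Psi(D\varphi)-\Psi(Du)\le C(1+|Du|).
\]
With $r=\max\{\sigma+1,p\}<n$, we deduce that
\[
\int_{\p\Omega}|Du|^n\le C+C\int_\Omega|Du|^r.
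\]
Each $u_i$ is monotone on chords of $\Omega$ parallel to $e_i$, so $|u_i|$ is largest at an endpoint. Thus $\int_\Omega|Du|^n\le C\int_{\p\Omega}|Du|^n$. Since $r<n$, both of these integrals are universally bounded. By Poincar\'e's inequality, so is $\|u\|_{L^1}$. As $u$ is convex and $u\le\max\varphi$, we conclude that
\begin{equation}\label{energy}
\|u\|_{L^\infty(\Omega)}\le C,\qquad\int_\Omega\Delta u=\int_{\p\Omega}u_\nu\le C.
\end{equation}

\emph{Step 2: the determinant where the gradient is almost maximal.} Let $L=\max_{\Ob}|Du|$, which we may assume to be large. Put
\[
\tau=\max\{1+2\sigma,\,p-1\}<n,\qquad s_0=L^{-\tau},\qquad T=\{x\in\Omega:|Du(x)|\ge L-s_0\}.
\]
Fix $m$ so that $\gamma=(m+1)/n$ satisfies $(\gamma-1)(n-\tau)=n+3$. Let $q=m+1-1/n$ and $b=q(K+1)(1+L)^\sigma$, and define
\[
g=-qf-q\max_{\p\Omega}|\log\psi|+\frac{qt\kappa}{p}\big(|Du|^p-L^p\big)+\frac{b^2}2\big(|Du|^2-L^2\big).
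\]
The distribution $\div[D\Psi(Du)]$ is nonnegative. Indeed, it equals $\Psi_{ij}u_{ij}$ when $\Psi$ is smooth, and the general case follows by mollification. By \eqref{Lf}, Lemma \ref{lem_exp} therefore applies with $\mathbf H=-qt\G$. Our choice of $s_0$ gives $g\ge-qf-C$ on $T$. Since $\Delta u\ge ne^{-f/n}$, we obtain
\begin{equation}\label{top}
\int_T(\det D^2u)^{m+1}\,dx\le C.
\end{equation}

\emph{Step 3: an iteration in the gradient variable.} For $y\in\R^n$, set
\[
u^*(y)=\max_{x\in\Ob}\,(x\cdot y-u(x)),\qquad\varphi^*(y)=\max_{x\in\p\Omega}\,(x\cdot y-\varphi(x)),\qquad V=u^*-\varphi^*.
\]
Then $u^*\in C^1(\R^n)$, and $0\le V\le C$ by \eqref{energy}. Also $\{V>0\}=\Omega^*:=Du(\Omega)\subset B_L$. On $\Omega^*$, the function $u^*$ is $C^2$, with $D^2u^*(Du)=(D^2u)^{-1}$.

For $|y|\ge C$, the function $x\mapsto (x\cdot y-\varphi(x))/|y|$ on the uniformly convex hypersurface $\p\Omega$ is a small perturbation of a linear function of unit slope. It thus has a unique, uniformly nondegenerate maximum point. By the implicit function theorem, $\varphi^*$ is smooth for $|y|\ge C$, and
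\begin{equation}\label{phistar}
D\varphi^*\in\p\Omega,\qquad\det D^2\varphi^*=0,\qquad0\le D^2\varphi^*\le C|y|^{-1}I_n.
\end{equation}
Let $H(s)=\max_{|y|\ge L-s}V$. By the definition of $L$, we have $H(s)>0$ for every $s>0$. The quantity $y\cdot DV=V+u(Du^*)-\varphi(D\varphi^*)$ is universally bounded, and $V=0$ on $\p B_L$. Hence
\begin{equation}\label{H0}
H(s_0)\le Cs_0/L.
\end{equation}

Let $0<s<s+\delta\le s_0$. On the shell $\Sigma=\{L-s-\delta\le|y|\le L\}$, consider the $C^2$ function
\[
R(y)=H(s+\delta)\,\delta^{-3}\big[(L-s-|y|)^+\big]^3.
\]
We have $V-R\le0$ on $\p\Sigma$ and $\max_\Sigma(V-R)\ge H(s)$. So, for every $\zeta\in\R^n$ with $|\zeta|<H(s)/(2L)$, the function $V-R+\zeta\cdot y$ attains its maximum over $\Sigma$ at an interior point where $V>0$. Consequently, the image under $D(V-R)$ of
\[
\Gamma=\{y\in\Sigma\cap\Omega^*:D^2(V-R)(y)\le0\}
\]
contains the ball of radius $H(s)/(2L)$ centered at the origin.

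Because $R$ is radial and nonincreasing, $D^2R\le6H(s+\delta)\delta^{-2}\,\omega\otimes\omega$, where $\omega=y/|y|$. On $\Gamma$, the nonnegative matrices $D^2u^*$ and $-D^2(V-R)$ add up to $D^2\varphi^*+D^2R$. Each is therefore at most $D^2\varphi^*+6H(s+\delta)\delta^{-2}\omega\otimes\omega$. By \eqref{phistar}, each has determinant at most
\[
\e:=CL^{1-n}H(s+\delta)\delta^{-2}.
\]
After the change of variables $y=Du(x)$, estimate \eqref{top} gives $\int_\Gamma(\det D^2u^*)^{-m}dy\le C$. Thus $|\Gamma|\le C\e^m$. The area formula now yields $(H(s)/L)^n\le C\e^{m+1}$, that is,
\[
H(s)\le CL\big(L^{1-n}H(s+\delta)\delta^{-2}\big)^\gamma .
\]
Set $s_j=s_0(1+2^{-j})/2$ and $h_j=L^{1-n}s_0^{-2}H(s_j)$. Using $2-n+2\tau<n+2$ and \eqref{H0}, we find
\[
h_{j+1}\le CL^{n+2}4^{j\gamma}h_j^\gamma,\qquad h_0\le CL^{\tau-n}.
\]
Such a sequence tends to zero if $L^{n+2}h_0^{\gamma-1}$ is below a universal constant. By the choice of $\gamma$, this quantity is at most $C/L$. If $L$ exceeded a universal constant, we would get $H(s_0/2)=0$, which is false. Hence $L\le C$.
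\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_hol}]
We write $\CM$ for any constant of the form $Ce^{CM}$. Proposition \ref{prop_grad}, with $\G=\F$, $\Psi=0$ and $\sigma=\kappa=0$, gives $\|u\|_{C^1(\Ob)}\le C$.

Let $\bar u$ be the convex envelope of $\varphi|_{\p\Omega}$. By Caffarelli--Nirenberg--Spruck \cite{CNS}, $\bar u\in C^{1,1}(\Ob)$, with $\det D^2\bar u=0$ in $\Omega$ and $\bar u=\varphi$ on $\p\Omega$. Hence $\det D^2(\bar u+\e\rho)\le C\e$ for $0<\e\le1$. Take $\e=ce^{-M}$. The comparison principle gives $u\le\bar u+\e\rho$, so
\begin{equation}\label{eta}
\eta:=\bar u-u\quad\text{satisfies}\quad\eta\ge ce^{-M}d,\qquad\eta+|D\eta|\le C,\qquad u^{ij}\eta_{ij}\ge-n\ \text{ a.e.}
\end{equation}

\emph{Step 1: the boundary estimate.} Let $\alpha_1=1/(2n+1)$. We show that
\begin{equation}\label{bdry}
|Du(x)-Du(\xi)|\le\CM|x-\xi|^{\alpha_1}\qquad\text{for }x\in\Ob,\ \xi\in\p\Omega.
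\end{equation}
Take $\xi=0$, with inner normal $e_n$, so that $x_n\ge c_1|x|^2$ in $\Ob$. Write $x=(x',x_n)$ and $\tilde u=u-u(0)-Du(0)\cdot x\ge0$. By \eqref{eta}, $D\eta(0)=\eta_n(0)e_n$ with $\eta_n(0)\ge ce^{-M}$. Since $\bar u$ lies above its tangent plane at $0$, and since $|Du(0)|\le C$, we have
\begin{equation}\label{sep}
ce^{-M}x_n\le\tilde u\le C|x|^2\qquad\text{on }\p\Omega.
\end{equation}
Let $b=c_2(e^{-M}h^n)^{1/(n+1)}$, with $c_2$ small. For $0<h\le1/\CM$, the ratio $h/b$ is at most $1$, and is also at most the constant $ce^{-M}$ in \eqref{sep}.

We claim that $S=\{x\in\Omega:\tilde u<h\}$ is not contained in $\{x_n<b\}$. Suppose that it is, and consider
\[
\underline u=\frac h{3b}\Big(x_n+c_1|x'|^2+\frac{x_n^2}b\Big).
\]
Then $\underline u\le hx_n/b\le\tilde u$ on $\p S$. If $c_2$ is small enough, we also have $\det D^2\underline u=ch^nb^{-n-1}\ge e^M\ge\det D^2\tilde u$. So $\tilde u\ge\underline u$ in $S$, which contradicts $D\tilde u(0)=0$.

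By the claim and convexity, there is a point $z\in\Ob$ with $z_n=b$ and $\tilde u(z)\le h$. It satisfies $|z'|\le C\sqrt b$. Let $\vartheta=\sqrt{h/b}$, and let $\hat z$ be the boundary point near $0$ with $\hat z'=-\vartheta z'$. Then $|\hat z|\le C\sqrt h$, so $\tilde u(\hat z)\le Ch$. The point $(\hat z+\vartheta z)/(1+\vartheta)$ lies on the $x_n$-axis, at height at least $\sqrt{hb}/2$. By convexity, $\tilde u(te_n)\le Ch$ for $0\le t\le\sqrt{hb}/2$. In other words,
\[
\tilde u(te_n)\le\CM t^{1+\alpha_1}\qquad\text{for }0\le t\le1/\CM.
\]
For $x\in\Omega$ near $0$, the ray from $2|x|e_n$ through $x$ meets $\p\Omega$ within distance $C|x|$ of the origin. Convexity and \eqref{sep} then give
\begin{equation}\label{pointwise}
0\le\tilde u(x)\le\CM|x|^{1+\alpha_1}\qquad\text{in }\Ob,
\end{equation}
the case $|x|\ge1/\CM$ being trivial.

This holds at every boundary point. If $\bar x$ is a boundary point nearest to $x$, then \eqref{pointwise} on the ball $B_{d(x)}(x)$ gives $|Du(x)-Du(\bar x)|\le\CM d(x)^{\alpha_1}$. If $r=|\bar x-\xi|$, the tangent planes of $u$ at $\bar x$ and $\xi$ differ by at most $\CM r^{1+\alpha_1}$ on $\Omega\cap B_r(\xi)$, a set which contains a ball of radius $cr$. So $|Du(\bar x)-Du(\xi)|\le\CM r^{\alpha_1}$, and \eqref{bdry} follows.

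\emph{Step 2: the interior estimate.} We show that, for some $\beta=\beta(n)\ge n$,
\begin{equation}\label{interior}
\int_\Omega d^{\,\beta}|D^2u|^{2n}\,dx\le\CM.
\end{equation}
We use both $x$ and $y=Du(x)$ as coordinates. The Legendre transform $u^*$ satisfies $D^2_yu^*=A$ and $\log\det D_y^2u^*=f$, and $dx=e^fdy$. Since $\p_{y_i}=u^{ij}\p_{x_j}$, the operator $\LL=\p_{x_i}\p_{y_i}$ is the linearized Monge--Amp\`ere operator of $u^*$:
\[
\LL\chi=\trace\big[(D_y^2u^*)^{-1}D_y^2\chi\big].
\]
Below, $\nabla$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the metric $u_{ij}dx_idx_j=u^*_{ij}dy_idy_j$. Thus $\langle\nabla\chi,\nabla\tilde\chi\rangle=AD\chi\cdot D\tilde\chi$.

Let $a=u^{11}=u^*_{y_1y_1}$, and fix the constants
\[
k=2n(n-1),\qquad Q=k^2+k+1,\qquad N=Q^2K^2+1.
\]
With $\beta$ large, to be chosen, define
\[
Z=k\log a-Qf+\frac N2|y|^2+\beta\log\eta,
\]
\[
X=\nabla Z,\qquad Y=\nabla\log a,\qquad P=\nabla f,\qquad B=\frac N2\nabla|y|^2,\qquad E=\beta\nabla\log\eta.
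\]
Then
\begin{equation}\label{relation}
X=kY-QP+B+E.
\end{equation}
At each point, complete $a^{-1/2}\p_{y_1}$ to an orthonormal basis, and split vectors accordingly as $X=(X_1,X')$. In particular, $(\nabla\chi)_1=a^{-1/2}\chi_{y_1}$. The vector $B$ can be large, but the two quantities involving it that we will need are under control:
\begin{equation}\label{Bsmall}
B_1^2=\frac{N^2y_1^2}a\le\frac Ca,\qquad|\langle B,E\rangle|=\frac{N\beta\,|Du\cdot D\eta|}\eta\le\frac{C}\eta .
\end{equation}

Let $T_{ijl}$ be the components of $D_y^3u^*$ in this basis. Then $Y_j=T_{11j}$ and $P_1=\sum_jT_{1jj}$. Differentiating $\log\det D_y^2u^*=f$ twice in $y_1$, we get
\[
\LL\log a=\frac{f_{y_1y_1}}a+\sum_{i,j}T_{1ij}^2-|Y|^2\ge\frac{f_{y_1y_1}}a+|Y'|^2+\frac{(P_1-Y_1)^2}{n-1}.
\]
Since $\p_{x_i}u^{ij}=u^{ij}f_i$, \eqref{eta} gives
\[
\LL(\beta\log\eta)\ge-\frac{n\beta}\eta+\langle P,E\rangle-\frac{|E|^2}\beta.
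\]
Together with \eqref{Lf}, these two inequalities bound $\LL Z$ from below. We multiply that bound by $e^Z$ and integrate with respect to $dx$. No boundary terms arise, because of the factor $\eta^\beta$. We integrate by parts in three terms, working in the $y$ variables for the second:
\begin{align*}
\int e^Z\LL Z\,dx&=-\int e^Z|X|^2dx,\\
\int e^Z\frac{f_{y_1y_1}}a\,dx&=\int e^{Z+f-\log a}f_{y_1y_1}\,dy=-\int e^Z(X_1+P_1-Y_1)P_1\,dx,\\
-Q\int e^Z\div\F\,dx&=Q\int e^Z\F\cdot DZ\,dx\ge-\int e^Z\Big(\frac{|X|^2}4+Q^2K^2\Delta u\Big)dx.
\end{align*}
By the choice of $N$, the result is
\begin{equation}\label{master}
\int_\Omega e^Z\Big(J_1+J'+\Delta u-\frac{n\beta}\eta\Big)dx\le0,
\end{equation}
where
\begin{align*}
J_1&=\tfrac34X_1^2-k(X_1+P_1-Y_1)P_1+\tfrac k{n-1}(P_1-Y_1)^2+P_1E_1-E_1^2/\beta,\\
J'&=\tfrac34|X'|^2+k|Y'|^2+\langle P',E'\rangle-|E'|^2/\beta.
\end{align*}

By \eqref{relation} and Young's inequality,
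\[
Q\langle P',E'\rangle=|E'|^2+\langle kY'-X',E'\rangle+\langle B',E'\rangle\ge\tfrac12|E'|^2-k^2|Y'|^2-|X'|^2+\langle B',E'\rangle.
\]
So, if $\beta\ge2Q$, then
\[
J'\ge\frac{\langle B',E'\rangle}Q=\frac{\langle B,E\rangle-B_1E_1}Q.
\]
Next, \eqref{relation} gives $kY_1+E_1=X_1+QP_1-B_1$. Hence
\begin{align*}
J_1&=\tfrac34X_1^2-(k-1)X_1P_1+(Q-k)P_1^2+\tfrac k{n-1}(P_1-Y_1)^2-P_1B_1-E_1^2/\beta\\
&\ge\tfrac12X_1^2+\tfrac12P_1^2+\tfrac k{n-1}(P_1-Y_1)^2-\tfrac12B_1^2-E_1^2/\beta.
\end{align*}
Relation \eqref{relation} also reads $E_1+B_1=X_1+(Q-k)P_1+k(P_1-Y_1)$. Thus the three positive terms above add up to at least $c_0(E_1+B_1)^2$, where $c_0=c_0(n)>0$. We now fix
\[
\beta=\max\{2Q,\ 4/c_0,\ 1+k(n-1)\}.
\]
Then $J_1\ge\frac14c_0E_1^2-CB_1^2$, and the positive term absorbs the product $B_1E_1$ in the bound for $J'$. By \eqref{Bsmall}, $J_1+J'\ge-C(\eta^{-1}+a^{-1})$. So \eqref{master} becomes
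\[
\int_\Omega e^Z\Delta u\,dx\le C\int_\Omega e^Z\Big(\frac1\eta+\frac1a\Big)dx.
\]

The function $e^Z$ is comparable to $\eta^\beta a^k$ up to a factor $\CM$. Moreover, $ae^{-f}=U^{11}\le(\Delta u)^{n-1}$. Therefore
\[
\int_\Omega\eta^\beta a^{k+\frac1{n-1}}\le\CM\int_\Omega\big(\eta^{\beta-1}a^k+\eta^\beta a^{k-1}\big).
\]
Since $\beta\ge1+k(n-1)$, Young's inequality gives $\int\eta^\beta a^k\le\CM$. The same holds for each $u^{ii}$ in place of $a$. Now \eqref{interior} follows from \eqref{eta} and the inequality $\Delta u\le Ce^{-f}(\trace A)^{n-1}$.

\emph{Step 3: conclusion.} Let $x,\hat x\in\Omega$ with $r=|x-\hat x|\le1/4$, and let $\gamma=n/(2\beta)\le1/2$. If $d(x)\ge r^\gamma$, then $r\le d(x)/2$. Morrey's inequality and \eqref{interior} give
\[
|Du(x)-Du(\hat x)|\le\CM\,d(x)^{-\beta/(2n)}r^{1/2}\le\CM r^{1/4}.
\]
If $d(x)<r^\gamma$, both points are within $2r^\gamma$ of one boundary point, and \eqref{bdry} gives the bound $\CM r^{\gamma\alpha_1}$. The proposition follows with $\alpha=\gamma\alpha_1$.
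\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $K\ge1$. Suppose first that $\F$ is smooth. By \cite{Le16}, problem \eqref{Abreu} has a uniformly convex solution in $W^{4,q}(\Omega)$ for $q>n$, and this solution lies in $C^\infty(\Ob)$ by Schauder theory. We prove \eqref{main_est} for it.

By Proposition \ref{prop_grad} and \eqref{energy}, both $L=\max|Du|$ and $\int\Delta u$ are universally bounded. Let $M=\|f\|_{L^\infty}$ and $M_0=\max_{\p\Omega}|\log\psi|$. For any $q\ge1$, Lemma \ref{lem_exp} applies to
\[
g=\pm qf-qM_0+\tfrac12q^2K^2\big(|Du|^2-L^2\big),
\]
with $\mathbf H=\pm q\F$ and $b=qK$. It gives $\int e^{q|f|}\Delta u\le Ce^{Cq^2}$, and therefore
\begin{equation}\label{tail}
\int_{\{|f|>M/2\}}\Delta u\le Ce^{Cq^2-qM/2}.
\end{equation}
Assume that $M\ge2M_0$, since otherwise $M$ is already bounded. We apply Proposition \ref{prop_max} with $\mathcal D=\Omega$, $\phi=u$, $A=(D^2u)^{-1}$ and $v=\pm f-M/2$. By Proposition \ref{prop_hol} and \eqref{tail},
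\[
\frac M2\le C_1e^{C_1M}\big(e^{Cq^2-qM/2}\big)^{\theta},
\]
where $\theta=\theta(n)>0$ and the universal constant $C_1$ does not depend on $q$. Fixing $q\ge1$ with $q\theta/2\ge C_1$, we get $M\le C$. Thus
\[
C^{-1}\le\det D^2u\le C\quad\text{in }\Omega.
\]

Theorem \ref{thm_lin}(ii) now gives $\|w\|_{C^\gamma(\Ob)}\le C$ for a universal $\gamma\in(0,1)$. By the global Schauder estimate for the Monge--Amp\`ere equation \cite{TW08,S}, $\|u\|_{C^{2,\gamma}(\Ob)}\le C$, and so $C^{-1}I_n\le D^2u\le CI_n$. The equation $\div(UDw)=\div\F$ is therefore uniformly elliptic with H\"older continuous coefficients, which gives $\|w\|_{W^{1,q}}\le C_q$ for all $q<\infty$.

Finally, differentiate $\log\det D^2u=-f$ along smooth vector fields tangent to $\p\Omega$, and apply the linear $W^{2,q}$ estimates. This bounds all third derivatives of $u$ in $L^q$, except for the purely normal one near $\p\Omega$. That one is recovered from $u^{ij}u_{ijl}=-f_l$. So \eqref{main_est} holds.

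For bounded measurable $\F$, choose smooth fields $\F_j$ with $|\F_j|\le K$ and $\F_j\to\F$ a.e. By \eqref{main_est}, a subsequence of the corresponding solutions converges in $C^2(\Ob)$, and weakly in every $W^{3,q}(\Omega)$. The limit is a solution which satisfies \eqref{main_est}.

For uniqueness, we use the usual monotonicity argument, as in \cite{Le18}. Let $u$ and $\hat u$ be two solutions, and let $\chi=u-\hat u$. Subtracting the two identities \eqref{Green}, we get
\[
\int_{\p\Omega}\psi\,(U^{\nu\nu}-\hat U^{\nu\nu})\chi_\nu+\int_\Omega(\hat u^{ij}-u^{ij})(u_{ij}-\hat u_{ij})=0.
\]
The first integrand is nonnegative, because the tangential Hessians differ by $\chi_\nu\mathrm{II}$. The second is nonnegative, and it vanishes only where $D^2u=D^2\hat u$. Hence $\chi$ is affine. As it vanishes on $\p\Omega$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sing}]
For $u\in C^1(\Ob)$, let $\F[u]$ denote the bounded field \eqref{structure}. For $0\le t\le1$, let $\mathcal T(u,t)$ be the solution of \eqref{Abreu} with the field $t\F[u]$, given by Theorem \ref{thm_main}. By \eqref{main_est}, $\mathcal T$ maps bounded subsets of $C^1(\Ob)\times[0,1]$ to precompact subsets of $C^2(\Ob)$.

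If $(u_j,t_j)\to(u,t)$, then the fields $t_j\F[u_j]$ are uniformly bounded and converge a.e.\ to $t\F[u]$. By \eqref{main_est} and uniqueness, $\mathcal T(u_j,t_j)\to\mathcal T(u,t)$. So $\mathcal T$ is continuous and compact as a map into $C^1(\Ob)$.

The map $\mathcal T(\cdot,0)$ is constant. By Proposition \ref{prop_grad}, the fixed points of the maps $\mathcal T(\cdot,t)$ form a bounded set in $C^1(\Ob)$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} provides a fixed point of $\mathcal T(\cdot,1)$, which is the required solution.
\end{proof}

\end{document}
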